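\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\SNR}{\mathsf{SNR}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\csum}{C_{\mathrm{sum}}}
\newcommand{\rdif}{R_{\mathrm{DIF}}}
\newcommand{\rdifhi}{R_{\mathrm{DIF}}^{\mathrm{HI}}}
\newcommand{\rsu}{R_{\mathrm{SU}}}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
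\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Gap to Sum Capacity of Two-User Integer-Forcing Precoding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Diagonally-scaled exact integer forcing (DIF) is a low-complexity precoding scheme for the Gaussian multiple-input multiple-output (MIMO) broadcast channel. Silva, Pivaro, Fraidenraich and Aazhang determined its exact high-SNR gap to the sum capacity for two receivers, and proved that this gap never exceeds $\log_2((1+\sqrt2)/2)\approx 0.27$ bits.

This paper gives a short proof of both the formula and the bound. In a hyperbolic coordinate, one chain of three elementary inequalities optimizes all the parameters of the scheme at once. The gap turns out to be $2\log_2\cosh\delta$, where $\delta$ is the error of a scalar quantizer, and the constant is the half-angle formula applied to the widest step of that quantizer. No case analysis or numerical evaluation is needed. The same argument yields the optimal precoder, the worst channels, and a bound valid at every SNR.
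\end{abstract}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{A}{transmitter} with several antennas can serve several receivers at the same time. The largest possible sum rate on this channel, the Gaussian MIMO broadcast channel (BC), is attained by dirty-paper coding \cite{Caire2003,Viswanath2003,Vishwanath2003,Yu2004}, which is hard to implement. Linear precoding is far cheaper, but its loss at high SNR grows without bound as the channel vectors of two receivers become aligned \cite{Lee2007}.

\subsection{Integer-Forcing Precoding}

Integer-forcing (IF) precoding \cite{Hong2012,He2018} lowers the cost of inverting the channel by steering it towards an integer matrix $\bA$ of the transmitter's choice. With lattice codes, each receiver can decode an integer combination of codewords \cite{Nazer2011}. The transmitter applies the inverse of $\bA$ to the messages beforehand, over a finite field, so that this combination carries the desired message.

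In the DIF scheme of Silva, Pivaro, Fraidenraich and Aazhang \cite{Silva2017}, the precoded channel equals $\bA$ up to a scaling of each row. Their main result \cite[Theorem~9]{Silva2017} is an exact expression for the high-SNR gap to the sum capacity with two receivers, together with a bound of about $0.27$ bits that holds for every full-rank channel.

\subsection{Related Work}

The proof in \cite{Silva2017} has two stages. The first (Theorems~2--5 there) optimizes in turn the beamforming matrix, an overall gain, the diagonal scaling and the integer matrix. The second bounds the resulting expression. It computes the points at which the best integer matrix changes (Theorems~6 and~7), locates them by induction (Corollary~8), and reduces the problem to these points by convexity. The first few are then evaluated numerically, and the rest are covered by a separate estimate.

We know of no other proof. The later papers \cite{Venturelli2019,Qin2026} quote the two-user solution and develop algorithms for more users. He, Nazer and Shamai \cite{He2018} obtain a constant gap for any number of users, but for a more general scheme with several shaping lattices.

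We keep three ideas from \cite{Silva2017}: the expansion of the transmit power in the entries of $(\bH\bH^H)^{-1}$, the integrality bound \eqref{eq:integrality} with the triangular matrices that attain it, and the use of real integers for the upper bound. That the pseudo-inverse minimizes total power is standard \cite{Wiesel2008}, and the inequality of arithmetic and geometric means (AM--GM) is used to choose the diagonal scaling of a relaxed problem in \cite{Venturelli2019}.

Our change of variables also has precedents. The squared Frobenius norm of a $2\times2$ matrix of determinant one is twice the hyperbolic cosine of a distance in hyperbolic space, a classical fact applied to space-time decoding in \cite{Luzzi2008}. Moreover, the generalized Wielandt inequality (see \cite{Lin2012}) measures an angle $\Phi$ by $\tan(\Phi/2)$, and our coordinate is $-\ln\tan(\Phi/2)$. These facts explain the choice of coordinate, but the proof uses neither.

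\subsection{Outline of This Work}

We write the correlation of the two channel vectors as $\tanh t$, and the modulus of the inner product of the two integer vectors as $\sinh s$. The loss of the scheme then depends only on $t-s$. The first stage of \cite{Silva2017} becomes a single chain of inequalities. The whole second stage is replaced by the observation that the widest gap between the numbers $\arsinh k$, $k=0,1,2,\ldots$, is the first. No result of \cite{Silva2017} is assumed, nor is the high-SNR expansion of the sum capacity taken there from \cite{Lee2007}.

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:problem-statement} defines the quantities in the theorem. The complete proof is in Section~\ref{sec:two-user}. Section~\ref{sec:general} records a consequence for finite SNR.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Vectors are rows, $\|\cdot\|$ is the Euclidean norm, and $(\cdot)^H$ is the conjugate transpose. The Gaussian integers are written $\ZZ[j]$, and $\log_2^+x=\max\{0,\log_2x\}$. The rows of $\bH$ and $\bA$ are $\bh_i$ and $\ba_i$.

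\subsection{System Model}

A transmitter with $M\geq2$ antennas sends independent messages to two single-antenna receivers. Over $n$ channel uses, receiver $i$ observes row $i$ of
\begin{equation*}
\bY=\bH\bX+\bZ .
\end{equation*}
Here $\bH\in\CC^{2\times M}$ is a known matrix of rank two, $\bZ$ has independent $\mathcal{CN}(0,1)$ entries, and $\mathbb{E}[\trace(\bX\bX^H)]\leq n\,\SNR$. The sum capacity is \cite{Viswanath2003,Vishwanath2003,Yu2004}
\begin{equation}\label{eq:capacity}
\csum=\max_{\bQ}\,\log_2\det(\bI+\SNR\,\bH^H\bQ\bH)
\end{equation}
where $\bQ=\diag(q_1,q_2)$, with $q_1,q_2\geq0$ and $q_1+q_2\leq1$.

\subsection{Integer-Forcing Precoding}

A \emph{DIF precoder} consists of a nonsingular $\bA\in\ZZ[j]^{2\times2}$, a nonsingular $\bD=\diag(d_1,d_2)\in\CC^{2\times2}$ and a beamforming matrix $\bT\in\CC^{M\times2}$ such that
\begin{equation}\label{eq:dif}
\bH\bT=\bD\bA,\qquad \trace(\bT^H\bT)\leq1 .
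\end{equation}
Its sum rate, given by the computation rates of \cite{Nazer2011}, is
\begin{equation}\label{eq:rate}
\sum_{i=1}^2\log_2^+\left(\frac{1}{\|\ba_i\|^2}+|d_i|^2\,\SNR\right).
\end{equation}
The lattice codes behind this expression play no role below.

\section{Problem Statement}
\label{sec:problem-statement}

Let $\rdif$ be the supremum of \eqref{eq:rate} over all DIF precoders. Its high-SNR counterpart is
\begin{equation}\label{eq:rate-hi}
\rdifhi\triangleq\sup\,\log_2\left(|d_1d_2|^2\,\SNR^2\right)
\end{equation}
with the supremum taken over the same set. In \cite{Silva2017}, this quantity is defined with the further restriction
\begin{equation}\label{eq:pseudo}
\bT=\bH^H(\bH\bH^H)^{-1}\bD\bA .
\end{equation}
We will see that the supremum is attained by a precoder of this form, so the two definitions agree.

Our goal is to evaluate and bound the limit of $\csum-\rdifhi$. As in \cite{Silva2017}, the answer is stated in terms of
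\begin{align*}
\rho&\triangleq\frac{|\bh_1\bh_2^H|}{\|\bh_1\|\|\bh_2\|}\in[0,1)\\
f(\rho)&\triangleq\inf_{\bA}\,\left(\|\ba_1\|\|\ba_2\|-\rho\,|\ba_2\ba_1^H|\right)
\end{align*}
where $\bA$ runs over the nonsingular matrices in $\ZZ[j]^{2\times2}$.

\section{The Two-User Case for High SNR}
\label{sec:two-user}

Define
\begin{gather*}
t\triangleq\artanh\rho,\qquad
\calS\triangleq\{\arsinh|a|:a\in\ZZ[j]\},\\
\delta\triangleq\min_{s\in\calS}|t-s| .
\end{gather*}
The minimum exists because every bounded interval contains only finitely many points of $\calS$.

\subsection{Optimal Signal and Message Precoding}

We first show that designing the precoder amounts to rounding $t$ to the nearest point of $\calS$.

\medskip
\begin{theorem}\label{thm:optimal}
We have $f(\rho)/\sqrt{1-\rho^2}=\cosh\delta$ and
\begin{equation}\label{eq:optimal}
\rdifhi=\log_2\left(\frac{\SNR^2\det(\bH\bH^H)}{4\cosh^2\delta}\right).
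\end{equation}
This value is attained by a precoder of the form \eqref{eq:pseudo}.
\end{theorem}

\begin{IEEEproof}
For a nonsingular diagonal $\bE$, replacing $(\bH,\bD)$ by $(\bE\bH,\bE\bD)$ preserves $\rho$, \eqref{eq:dif} and \eqref{eq:pseudo}, and multiplies both $|d_1d_2|^2$ and $\det(\bH\bH^H)$ by $|\det\bE|^2$. We may therefore assume that $\|\bh_1\|^2=\|\bh_2\|^2=\cosh t$ and $\bh_1\bh_2^H\geq0$. Then $\bh_1\bh_2^H=\sinh t$, $\det(\bH\bH^H)=1$ and
\begin{equation*}
(\bH\bH^H)^{-1}=\mat{\cosh t&-\sinh t\\-\sinh t&\cosh t}.
\end{equation*}

Take any DIF precoder and put $s=\arsinh|\ba_2\ba_1^H|\in\calS$. Expanding $\det(\bA\bA^H)=|\det\bA|^2\geq1$ gives
\begin{equation}\label{eq:integrality}
\|\ba_1\|^2\|\ba_2\|^2\geq1+|\ba_2\ba_1^H|^2=\cosh^2s .
\end{equation}
The matrix $\bP=\bH^H(\bH\bH^H)^{-1}\bH$ is an orthogonal projection, and $\bH\bT$ has rows $d_1\ba_1$ and $d_2\ba_2$. Hence
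\begin{align}
&\trace(\bT^H\bT)\geq\trace(\bT^H\bP\bT)\label{eq:step1}\\
&\quad=\left(\|d_1\ba_1\|^2+\|d_2\ba_2\|^2\right)\cosh t\nonumber\\
&\qquad\quad-2\re\left(d_1^*d_2\,\ba_2\ba_1^H\right)\sinh t\nonumber\\
&\quad\geq2|d_1d_2|\left[\|\ba_1\|\|\ba_2\|\cosh t-|\ba_2\ba_1^H|\sinh t\right]\label{eq:step2}\\
&\quad\geq2|d_1d_2|\cosh(t-s)\label{eq:step3}
\end{align}
where \eqref{eq:step2} uses AM--GM and $\re z\leq|z|$, and \eqref{eq:step3} uses \eqref{eq:integrality}.

Conversely, given any $s\in\calS$, pick $a=e^{j\theta}\sinh s\in\ZZ[j]$ and let
\begin{equation}\label{eq:choice}
\bA=\mat{1&0\\a&1},\qquad
\bD=c\mat{\cosh s&0\\0&e^{-j\theta}}
\end{equation}
with $\bT$ as in \eqref{eq:pseudo} and $c>0$ such that $\trace(\bT^H\bT)=1$. All three inequalities are now equalities: \eqref{eq:step1} because $\bP\bT=\bT$; \eqref{eq:step2} because $\|d_1\ba_1\|=\|d_2\ba_2\|$ and $d_1^*d_2a\geq0$; and \eqref{eq:step3} because $\det\bA=1$.

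Thus the largest value of $|d_1d_2|$ is $1/(2\cosh\delta)$, which is \eqref{eq:optimal}. We have also shown that the least value over $\bA$ of the bracket in \eqref{eq:step2} is $\cosh\delta$. By the definition of $f$, this least value equals $f(\rho)\cosh t=f(\rho)/\sqrt{1-\rho^2}$.
\end{IEEEproof}

\subsection{Gap to Sum Capacity}

It remains to bound the rounding error. The following is \cite[Theorem~9]{Silva2017}, together with its case of equality.

\medskip
\begin{theorem}\label{thm:gap}
For every $\bH\in\CC^{2\times M}$ of rank two,
\begin{align*}
\lim_{\SNR\to\infty}\left(\csum-\rdifhi\right)
&=2\log_2\left(\frac{f(\rho)}{\sqrt{1-\rho^2}}\right)\\
&\leq\log_2\left(\frac{1+\sqrt2}{2}\right)
\end{align*}
with equality if and only if $\rho=\sqrt2-1$.
\end{theorem}

\begin{IEEEproof}
The determinant in \eqref{eq:capacity} equals the $2\times2$ determinant $\det(\bI+\SNR\,\bQ\bH\bH^H)$, which is
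\begin{equation*}
1+\SNR\sum_iq_i\|\bh_i\|^2+q_1q_2\,\SNR^2\det(\bH\bH^H).
\end{equation*}
The largest value of $q_1q_2$ is $1/4$, so
\begin{equation}\label{eq:sandwich}
0\leq2^{\csum}-\tfrac14\SNR^2\det(\bH\bH^H)\leq1+\SNR\max_i\|\bh_i\|^2 .
\end{equation}
By Theorem~\ref{thm:optimal}, the limit is therefore $2\log_2\cosh\delta$, which is the stated expression.

The points $s_k=\arsinh k$, $k=0,1,2,\ldots$, lie in $\calS$ and increase from $0$ to $\infty$. Their successive differences strictly decrease, since $\arsinh$ is strictly concave on $[0,\infty)$. Hence $\delta\leq s_1/2$, and
\begin{equation}\label{eq:half-angle}
\cosh^2\delta\leq\cosh^2\frac{s_1}{2}=\frac{1+\cosh s_1}{2}=\frac{1+\sqrt2}{2}.
\end{equation}
Equality requires $t$ to be the midpoint of $[0,s_1]$, and it holds there because $\calS$ has no point in $(0,s_1)$. At this midpoint, $\rho=\tanh(s_1/2)=\sinh s_1/(1+\cosh s_1)=\sqrt2-1$.
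\end{IEEEproof}
\medskip

Since \eqref{eq:half-angle} uses only the points $s_k$, real integer matrices already meet the bound. The gap is zero exactly when $t\in\calS$, that is, when $\sinh^2t=\rho^2/(1-\rho^2)$ is a sum of two integer squares. It tends to zero as $\rho\to1$, because $s_{k+1}-s_k\to0$.

The design rule of \cite[Theorem~6]{Silva2017} was not needed, but it can now be read off. If $N<N'$ are consecutive sums of two squares, and $s<s'$ are the corresponding points of $\calS$, then the best value of $|a|^2$ in \eqref{eq:choice} passes from $N$ to $N'$ when $t$ crosses their midpoint, namely at
\begin{equation*}
\rho=\tanh\frac{s+s'}{2}=\frac{\sqrt{N'+1}-\sqrt{N+1}}{\sqrt{N'}-\sqrt{N}} .
\end{equation*}

\section{Extension to General SNR}
\label{sec:general}

We finally return to the exact rate \eqref{eq:rate}. Let
\begin{equation*}
\rsu\triangleq\log_2\left(1+\SNR\max_i\|\bh_i\|^2\right)
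\end{equation*}
be the rate obtained by beamforming to the stronger receiver alone.

\medskip
\begin{corollary}
Theorem~\ref{thm:gap} remains true with $\rdif$ in place of $\rdifhi$. Moreover, for every $\SNR>0$,
\begin{equation*}
\csum-\max\{\rdif,\rsu\}\leq\log_2\left(\frac{3+\sqrt2}{2}\right)\approx1.14 .
\end{equation*}
\end{corollary}

\begin{IEEEproof}
Every DIF precoder has $\|\ba_i\|\geq1$, and so $|d_i|\leq\|\bh_i\bT\|\leq\|\bh_i\|$. The $i$th term of \eqref{eq:rate} lies between $\log_2(|d_i|^2\SNR)$ and $\log_2(1+|d_i|^2\SNR)$. Adding the two terms and taking suprema gives
\begin{equation*}
2^{\rdifhi}\leq2^{\rdif}\leq2^{\rdifhi}+1+\SNR\trace(\bH\bH^H).
\end{equation*}
By \eqref{eq:optimal}, $2^{\rdifhi}$ is a positive constant times $\SNR^2$, so $\rdif-\rdifhi\to0$. For the second claim, \eqref{eq:optimal}, \eqref{eq:sandwich} and \eqref{eq:half-angle} give
\begin{equation*}
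2^{\csum}\leq2^{\rsu}+\frac{1+\sqrt2}{2}\,2^{\rdifhi}
\end{equation*}
and both exponents on the right are at most $\max\{\rdif,\rsu\}$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

For two receivers at high SNR, optimal DIF precoding is nearest-neighbor quantization of $\artanh\rho$ to the set $\{\arsinh|a|:a\in\ZZ[j]\}$, and a quantization error $\delta$ costs $2\log_2\cosh\delta$ bits. The gap formula of \cite{Silva2017}, its sharp constant and the optimal parameters all follow from this description.

The argument depends on the fact that, up to row scaling, the Gram matrix of two channel vectors has a single real parameter. This fails for three or more receivers, and we make no claim about that case.

\end{document}
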